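\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}

\begin{document}
\title[A second gap for Lagrangian submanifolds]{A second gap and a sharp integral inequality\\ for Lagrangian submanifolds in the\\ homogeneous nearly K\"ahler six-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Sun and Yin proved that a closed Lagrangian submanifold of the nearly K\"ahler $\mathbb S^6(1)$ with $|h|^2\le\frac{25}8$ is totally geodesic or is the Berger sphere of Dillen--Verstraelen--Vrancken. We show that the same conclusion holds for $|h|^2\le\frac{25}8+10^{-4}$, so that there is a second gap. We also prove a sharp integral inequality with exactly four equality cases, one of which is the Hopf lift of the conic. The resulting pinching theorem contains both the scalar and the Ricci curvature theorems of Hu, Sun and Yin.
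\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Let $M^3$ be a Lagrangian submanifold of the unit sphere $\mathbb S^6(1)$ with its homogeneous nearly K\"ahler structure $J$. By Ejiri \cite{Ejiri}, $M^3$ is orientable and minimal, so its scalar curvature $\tau$ and second fundamental form $h$ satisfy $\tau=6-|h|^2$. Mashimo \cite{Mashimo} found the five homogeneous examples. Four of them occur in our theorems:
\begin{itemize}
\item[$M_0$:] the totally geodesic sphere;
\item[$M_1$:] the Berger sphere of Dillen--Verstraelen--Vrancken \cite{DVV}, with $|h|^2=\frac{25}8$;
\item[$M_2$:] the Hopf lift $\{z\in\mathbb S^5\subset\mathbb C^3: z_1^2+z_2^2+z_3^2=0\}$ of the conic, with $|h|^2=4$;
\item[$M_3$:] the example of constant curvature $\frac1{16}$, with $|h|^2=\frac{45}8$.
\end{itemize}
Submanifolds may be immersed, and ``$M$ is $M_i$'' means that $M$ covers a submanifold congruent to $M_i$.

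For closed $M$, Hou \cite{Hou} showed that $|h|^2<\frac52$ forces $h=0$. Hu, Yin and Yin \cite{HYY} characterized $M_1$ by an integral inequality involving the maximum of the cubic form, and Luo, Sun and Yin \cite{LSY1} sharpened that inequality. The first gap was determined by Hu, Sun and Yin \cite{HSY}. They proved that $|h|^2\le\frac{25}8$ leaves only $M_0$ and $M_1$, and that $\Ric\ge\frac18$ leaves only $M_0$, $M_1$ and $M_3$. Their method has since given the first gap for minimal Legendrian submanifolds \cite{LSY2}. In analogy with the work of Peng and Terng \cite{PT} on hypersurfaces, one is led to the next question.

\vskip2mm
{\bf Problem:} {\it How far can $\max|h|^2$ exceed $\frac{25}8$ before a closed Lagrangian submanifold other than $M_0$ and $M_1$ appears?}

\vskip2mm
We know of no earlier pinching theorem with a constant above $\frac{25}8$. Our main result gives one.

\begin{theorem}\label{thm:1.1}
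Let $M^3$ be a connected closed Lagrangian submanifold of the homogeneous nearly K\"ahler $\mathbb S^6(1)$. If
$$
|h|^2\le\tfrac{25}8+10^{-4},
$$
or equivalently $\tau\ge\frac{23}8-10^{-4}$, then $M^3$ is totally geodesic or is the Berger sphere $M_1$.
\end{theorem}

\begin{remark}\label{rem:1.1}
{\rm We do not expect this constant to be optimal. The example $M_2$ shows that it cannot be raised to $4$. We conjecture that $|h|^2\le4$ leaves only $M_0$, $M_1$ and $M_2$, but we do not prove this.}
\end{remark}

\begin{remark}\label{rem:1.2}
{\rm Lotay \cite{LotayS} proved that $M_1$ is infinitesimally rigid as a Lagrangian submanifold, and Ding and Zhang \cite{DZ} proved that it is isolated among nearby minimal submanifolds. Theorem \ref{thm:1.1} assumes no closeness to $M_1$, and its proof does not use these results.}
\end{remark}

Our second result is sharp and does reach $M_2$. Put $S=2g-\Ric$, and
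$$
s=\tr S=|h|^2,\qquad q=\tr(S^2),\qquad r=\tr(S^3).
$$
Where $h\ne0$ define the scale-invariant function
$$
\sigma=\frac{3\,(3s^3+11sq+30r)}{16\,(s^3-5sq+9r)} .
$$
We shall see that $\frac{25}8\le\sigma\le\frac{45}8$, and that $\sigma=\frac{25}8$ only where the eigenvalues of $S$ are in the ratio $3:1:1$.

\begin{theorem}\label{thm:1.2}
Every connected closed Lagrangian submanifold $M^3$ of $\mathbb S^6(1)$ satisfies
$$
\int_M\frac{s^3-5sq+9r}{s}\,\big(|h|^2-\sigma\big)\dd M\ge0,
$$
the integrand being zero where $h=0$. Equality holds if and only if $M^3$ is $M_0$, $M_1$, $M_2$ or $M_3$. In particular, if $|h|^2\le\sigma$ wherever $h\neq0$, then $M^3$ is one of these four.
\end{theorem}

\begin{remark}\label{rem:1.3}
{\rm Each of the conditions $|h|^2\le\frac{25}8$ and $\Ric\ge\frac18$ implies $|h|^2\le\sigma$ (see Lemma \ref{lem:6.1}), and $M_2$ satisfies neither. Hence Theorem \ref{thm:1.2} strictly extends both theorems of \cite{HSY}. It is proved by the method of \cite{HSY}, with one of their algebraic estimates made optimal.}
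\end{remark}

Section \ref{sect:2} fixes the notation and states the results that we quote. Section \ref{sect:3} derives the integral inequality. In Section \ref{sect:4} we combine it with a Bochner formula for the derivative of $h$, and show that under the hypothesis of Theorem \ref{thm:1.1} a nonzero $h$ stays everywhere near the cubic of $M_1$. In Section \ref{sect:5} a maximum principle forces such an $h$ to have a symmetry, and the symmetry forces it to be parallel. Section \ref{sect:6} completes the proofs.

\section{Preliminaries}\label{sect:2}

Repeated Latin indices are summed in tensor expressions. A \emph{cubic} is a symmetric trace-free $3$-tensor. We identify $h$ with the cubic $h_{ijk}=\langle h(e_i,e_j),Je_k\rangle$, so that $S_{ij}=h_{mni}h_{mnj}$. The eigenvalues of $S$ are $\mu_1\ge\mu_2\ge\mu_3\ge0$.

Let $\omega_{ijk}=\langle(\overline\nabla_{e_i}J)e_j,Je_k\rangle$ be the volume form, and let $\times$ be the associated cross product of $TM$. The connection
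$$
D_XY=\nabla_XY+\tfrac14X\times Y
$$
is metric and has the same geodesics as $\nabla$. We write $\Delta=D_iD_i$; on functions this is the usual Laplacian. Set $T=Dh$ and, as in \cite{HSY},
$$
P_{ijk}=h_{mni}T_{mnjk},\quad W_{ij}=\omega_{imn}P_{mnj},\quad A_{ij}=\tfrac12(W_{ij}+W_{ji}),\quad v_i=S_{mn}h_{mni}.
$$
Where $s>0$ we also use three numbers with sum $1$:
$$
\theta_1=\frac{125(s^3-5sq+6r)}{24s^3},\quad
\theta_2=\frac{4(17sq-4s^3-15r)}{3s^3},\quad
\theta_3=\frac{9(s^3+3sq-10r)}{8s^3}.
$$
On $M_i$ one has $\theta_i=1$; the eigenvalues of $S$ are there in the ratios $3:1:1$, $1:1:0$ and $1:1:1$, respectively.

The next lemma collects what we need from \cite[Lemmas 2.1--2.4, 3.1--3.3 and 4.1]{HSY} and their proofs. The classification in (i) is due to earlier authors; see \cite{DVV,HYY}.

\begin{lemma}[\cite{HSY}]\label{lem:2.1}
Let $M^3$ be a connected closed Lagrangian submanifold of $\mathbb S^6(1)$.

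{\rm(i)} $T$ is totally symmetric and trace-free. If $T\equiv0$, then $M$ is $M_0$, $M_1$ or $M_3$.

{\rm(ii)} $\frac12\Delta s=|T|^2+Z$, where $Z=\frac{15}4s+s^2-5q$.

{\rm(iii)} $D_kS_{ij}=P_{ijk}+P_{jik}$, $\ W_{ij}-W_{ji}=\frac12\omega_{kij}s_{,k}$, $\ |W|^2=|P|^2-P_{ijk}P_{jik}$, and $\tr A=0$.

{\rm(iv)} $\theta_1=\frac{125}8|v|^2/s^3$, $\ \theta_2\ge0$, $\ \theta_3\ge0$, and $\langle A,S\rangle^2\le\frac1{16}s^3\theta_2|T|^2$.

{\rm(v)} One has
$$
\int_M\Big(\tfrac12\langle A,S\rangle-\tfrac13|A|^2-\tfrac1{40}|\nabla s|^2
+\tfrac{15}{16}(3q-s^2)+\tfrac52sq-3r-\tfrac12s^3\Big)\dd M\le0 .
$$

{\rm(vi)} Let $B=\operatorname{diag}(b_1,b_2,b_3)$ be trace-free. For cyclic $(i,j,k)$ put, without summation, $d_i=b_k-b_j$, $x_i=h_{iii}$ and $y_i=h_{ijj}-h_{ikk}$. Then $\langle A,B\rangle^2\le Q(B)|T|^2$, where
$$
12Q(B)=\sum_i\big[\tfrac32d_i^2(x_i^2+y_i^2)+(2d_ix_i+3b_iy_i)^2\big]+24|B|^2h_{123}^2 .
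$$
\end{lemma}

\begin{lemma}[\cite{CDVV}]\label{lem:2.2}
Suppose that $s$ is a positive constant and that $h$ has a nonzero null vector at each point, so that Chen's equality holds. Then $M$ is locally congruent to $M_2$ or to the fifth homogeneous example, which has $s=\frac{20}3$.
\end{lemma}

For a unit vector $e$, let $L_e$ be the derivation of the tensor algebra with $L_eY=e\times Y$. Write $L_e^{(\alpha)}$ for its action on the $\alpha$-th slot, $L_i=L_{e_i}$, and $\phi_e=\phi(e,\cdot,\dots,\cdot)$. For a symmetric trace-free $m$-tensor $\phi$, direct contraction gives
\begin{equation}\label{eqn:2.1}
|L_e^{(1)}\phi|^2=|\phi|^2-|\phi_e|^2,\qquad
\langle L_e^{(1)}\phi,L_e^{(2)}\phi\rangle=|\phi|^2-2|\phi_e|^2 .
\end{equation}
Hence $|L_e\phi|^2=m^2|\phi|^2-m(2m-1)|\phi_e|^2$, and in particular
\begin{equation}\label{eqn:2.2}
\mu_1\le\tfrac35s,\qquad |T_e|^2\le\tfrac47|T|^2 .
\end{equation}
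The torsion of $D$ is $\frac12X\times Y$, and its sectional curvatures are those of $\nabla$ minus $\frac1{16}$. By the Gauss equation, its Ricci identity is therefore
\begin{equation}\label{eqn:2.3}
D_iD_j-D_jD_i=-\omega_{ijm}\big(E_{mn}L_n+\tfrac12D_m\big),\qquad
E=\big(\tfrac{15}{16}-\tfrac s2\big)g+S .
\end{equation}

Given an oriented orthonormal frame $e_1,e_2,\xi=e_3$, put $\zeta=e_1+\mathrm ie_2$. The \emph{components} of a cubic $h$ are
$$
a=\tfrac12h(\xi,\xi,\xi),\quad p=\tfrac14h(\xi,\xi,\zeta),\quad
b=\tfrac12h(\xi,\zeta,\zeta),\quad c=\tfrac14h(\zeta,\zeta,\zeta).
$$
Then $s=10a^2+60|p|^2+6|b|^2+4|c|^2$ and, up to $O(|p|^2)$,
\begin{equation}\label{eqn:2.4}
\begin{aligned}
S(\xi,\xi)&=6a^2+2|b|^2,& S(\xi,\zeta)&=2\bar bc+4ap+6b\bar p,\\
S(\zeta,\bar\zeta)&=4(a^2+|b|^2+|c|^2),& S(\zeta,\zeta)&=-8ab-8c\bar p .
\end{aligned}
\end{equation}
Following Ejiri \cite{Ejiri}, we take $\xi$ to maximize $h(x,x,x)$ on the unit sphere. We call such a frame \emph{adapted}; in it $p=0$.

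\begin{lemma}\label{lem:2.3}
Let $h\ne0$, and put $\varepsilon=1-10a^2/s$ in an adapted frame. Then
\begin{equation}\label{eqn:2.5}
1-\theta_1\ge\varepsilon\big(\tfrac{11}2-15\varepsilon+\tfrac{21}2\varepsilon^2\big)\ge\tfrac17\varepsilon .
\end{equation}
If $\theta_1=0$, then either $\theta_3=1$, or $\theta_2=1$ and $h$ has a nonzero null vector.
\end{lemma}

\begin{proof}
Normalize $a=1$, and choose a unit $e\perp\xi$ with $h(\xi,e,e)=-1-|b|$. The values of $h(x,x,x)$ at $x=\frac12\xi\pm\frac{\sqrt3}2e$ add up to $-\frac74-\frac94|b|$, and each is at least $-2$. Thus $|b|\le1$. From \eqref{eqn:2.4},
$$
v(\xi)=8(1-Y),\qquad v(\zeta)=4b^2\bar c-12\bar bc,\qquad\text{where } Y=|b|^2+\tfrac12|c|^2 .
$$
Put $U=\frac35|b|^2+\frac25|c|^2=\varepsilon/(1-\varepsilon)$. Then $\frac54U\le Y\le\frac53U$ and $4|bc|^2\le\frac{25}6U^2$, so
$$
\theta_1\le\frac{(1-Y)^2+4|bc|^2}{(1+U)^3}\le\frac{1-\frac52U+7U^2}{(1+U)^3}.
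$$
This gives \eqref{eqn:2.5}.

If $v=0$, then $bc=0$ and $Y=1$. When $b=0$ we get $S=6g$. When $c=0$ we get $|b|=1$, and $S$ has eigenvalues $8,8,0$.
\end{proof}

\section{An algebraic estimate and an integral inequality}\label{sect:3}

The constant $\frac38$ below replaces the constant $\frac5{12}$ of \cite[Lemma 3.3]{HSY}.

\begin{lemma}\label{lem:3.1}
$|A|^2\le\frac38s|T|^2$.
\end{lemma}

\begin{proof}
In the notation of Lemma \ref{lem:2.1}(vi), $s=\frac12\sum_i(5x_i^2+3y_i^2)+6h_{123}^2$, and $2|B|^2=3b_i^2+d_i^2$ for each $i$. Therefore
$$
9s|B|^2-24Q(B)=\sum_i\Big[\tfrac{15}4(3b_ix_i-d_iy_i)^2+\tfrac14(d_ix_i-3b_iy_i)^2\Big]+6|B|^2h_{123}^2\ge0 .
$$
Taking $B=A$ in an eigenframe of $A$ gives $|A|^4\le\frac38s|A|^2|T|^2$.
\end{proof}

Define the continuous function
$$
F=\tfrac3{16}s^2+\tfrac{11}{16}q+\tfrac{15r}{8s}-\tfrac13(s^3-5sq+9r)=\tfrac1{3s}(s^3-5sq+9r)(\sigma-s),
$$
with $F=0$ where $s=0$. In terms of the $\theta_i$,
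\begin{align}
F&=s^2\Big[\tfrac{37}{125}\theta_1\big(\tfrac{25}8-s\big)+\tfrac14\theta_2(4-s)+\tfrac19\theta_3\big(\tfrac{45}8-s\big)\Big],\label{eqn:3.1}\\
Z&=s\Big[\tfrac65\theta_1\big(\tfrac{25}8-s\big)+\tfrac32\theta_2\big(\tfrac52-s\big)+\tfrac23\theta_3\big(\tfrac{45}8-s\big)\Big].\label{eqn:3.2}
\end{align}
Indeed, $q/s^2$ and $r/s^3$ are linear in $(\theta_1,\theta_2,\theta_3)$, so it suffices to check the three cases $\theta_i=1$. By \eqref{eqn:3.1}, $s^3-5sq+9r>0$ where $s>0$, and $\sigma$ is a weighted mean of $\frac{25}8$, $4$ and $\frac{45}8$. This proves the claims about $\sigma$ made before Theorem \ref{thm:1.2}.

\begin{proposition}\label{prop:3.1}
For every closed Lagrangian submanifold of $\mathbb S^6(1)$,
$$
\int_M\Big(\tfrac7{120}|\nabla s|^2+\tfrac s{24}\big(|T|-\tfrac32\sqrt{s\theta_2}\big)^2+F\Big)\dd M\le0 .
$$
\end{proposition}

\begin{proof}
Lemma \ref{lem:2.1}(ii) gives $\int_M(s|T|^2+\frac12|\nabla s|^2+sZ)\dd M=0$. Add $\frac16$ of this to Lemma \ref{lem:2.1}(v). By Lemmas \ref{lem:3.1} and \ref{lem:2.1}(iv),
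$$
\tfrac16s|T|^2-\tfrac13|A|^2+\tfrac12\langle A,S\rangle
\ge\tfrac s{24}\big(|T|-\tfrac32\sqrt{s\theta_2}\big)^2-\tfrac3{32}s^2\theta_2 .
$$
The remaining algebraic terms add up to
$$
\tfrac16sZ+\tfrac{15}{16}(3q-s^2)+\tfrac52sq-3r-\tfrac12s^3-\tfrac3{32}s^2\theta_2=F .
$$
Where $s=0$, all the terms vanish.
\end{proof}

\section{A Bochner formula and pointwise estimates}\label{sect:4}

Put $N_{ij}=\langle T_i,T_j\rangle$, where $T_i=T_{e_i}$, and
$$
\mathcal V(h)=\tfrac{15}8s+\tfrac14s^2-\tfrac54q,
$$
regarded as a function on the space of cubics.

\begin{lemma}\label{lem:4.1}
We have $\Delta h=\operatorname{grad}\mathcal V(h)$ and
\begin{equation}\label{eqn:4.1}
\langle T,\Delta T\rangle=\big(\tfrac{45}4+6s\big)|T|^2-28\langle S,N\rangle\ge\big(\tfrac{45}4-\tfrac{42}5s\big)|T|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Work in an eigenframe of $S$, and let $E_m$ be the eigenvalues of $E$. Since $T$ is symmetric and trace-free, $\Delta h_{ljn}=(D_iD_l-D_lD_i)h_{ijn}$. The torsion term of \eqref{eqn:2.3} drops out by symmetry. For any cubic $k$, the polarized form of \eqref{eqn:2.1} then gives
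$$
\langle\Delta h,k\rangle=\sum_mE_m\big(3\langle h,k\rangle-5\langle h_{e_m},k_{e_m}\rangle\big)=\mathrm d\mathcal V(k).
$$

Next apply \eqref{eqn:2.3} twice to $\Delta T_l=D_iD_iD_lh$. The two torsion terms cancel, and
$$
\Delta T_l=D_l\Delta h-\omega_{ilm}E_{mn}\big((L_nT)_i+L_n(T_i)\big)-\omega_{ilm}(D_iE_{mn})L_nh .
$$
Pair the three terms with $T_l$. The first gives
$$
\sum_l\mathrm d^2\mathcal V(T_l,T_l)=\big(\tfrac{15}4+s\big)|T|^2+\tfrac12|\nabla s|^2-\tfrac52|DS|^2-5\langle S,N\rangle .
$$
By \eqref{eqn:2.1}, the second gives
$$
\sum_mE_m\big(7|T|^2-13N_{mm}\big)=\big(\tfrac{15}2+3s\big)|T|^2-13\langle S,N\rangle .
$$
The third gives $-3|W|^2$, because $\langle T_l,L_nh\rangle=3W_{nl}$ and, by Lemma \ref{lem:2.1}(iii), $\omega_{ilm}D_iE_{mn}=W_{nl}$. Also $\frac52|DS|^2+3|W|^2=8|P|^2+2P_{ijk}P_{jik}$. So the equality in \eqref{eqn:4.1} reduces to the algebraic identity
\begin{equation}\label{eqn:4.2}
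8|P|^2+2P_{ijk}P_{jik}-\tfrac12|\nabla s|^2=10\langle S,N\rangle-2s|T|^2,
\end{equation}
in which $s_{,k}=2P_{iik}$.

Both sides of \eqref{eqn:4.2} are quadratic in $h$. The symmetric square of the space of cubics is the sum of the irreducible $SO(3)$-modules of degrees $0,2,4,6$, and the square of the third Legendre polynomial has a nonzero component in each of these degrees. Hence the tensors $h\otimes h$ with $h$ rotationally symmetric span that symmetric square. It therefore suffices to take $a=1$ and $p=b=c=0$.

In this case $S=\operatorname{diag}(2,2,6)$, $P_{3jk}=3T_{33jk}$, and $P_{\alpha jk}=-2T_{3\alpha jk}$ for $\alpha=1,2$. Let $t_n$ be the sum of the squares of those $T_{ijkl}$ whose first $n$ indices lie in $\{1,2\}$ and whose other indices equal $3$. Then
\begin{gather*}
|P|^2=9t_0+22t_1+17t_2+4t_3,\qquad P_{ijk}P_{jik}=9t_0-3t_1-8t_2+4t_3,\\
|\nabla s|^2=100(t_0+t_1).
\end{gather*}
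Both sides of \eqref{eqn:4.2} equal $40(t_0+3t_1+3t_2+t_3)$.

Finally, the numbers $|L_iT|^2=16|T|^2-28N_{ii}$ lie in $[0,16|T|^2]$ and have sum $20|T|^2$. Using \eqref{eqn:2.2},
$$
16s|T|^2-28\langle S,N\rangle=\sum_i\mu_i|L_iT|^2\ge(4\mu_2+16\mu_3)|T|^2\ge\tfrac85s|T|^2 .
$$
This is the inequality in \eqref{eqn:4.1}.
\end{proof}

For the rest of this section $M$ is connected and closed, and
$$
s\le s_*:=\tfrac{25}8+\delta,\qquad \delta=10^{-4}.
$$

\begin{lemma}\label{lem:4.2}
We have $\vol M\le165$ and $|T|^2<0.52$. Every geodesic ball of radius $\frac12$ has volume at least $0.46$.
\end{lemma}

\begin{proof}
We have $\tau\ge\tau_0=2.8749$, and \eqref{eqn:2.2} gives $\Ric\ge2/R^2$ with $R=4.001$. In a closed three-manifold with $\Ric>0$ and $\tau\ge\tau_0$, every isoperimetric surface has area at most $24\pi/\tau_0$; see Eichmair \cite[Theorem 1]{Eichmair}, which builds on work of Bray. By the L\'evy--Gromov inequality \cite[Appendix C]{Gromov}, a surface that halves the volume has area at least $2\vol M/(\pi R)$. Thus $\vol M\le12\pi^2R/\tau_0<165$.

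Let $x:M\to\mathbb S^6(1)$ be the immersion, fix $o\in M$, and put $y=1-\langle x,x(o)\rangle$. Then $\Delta y=3(1-y)$ and $|\nabla y|^2\le2y-y^2$. On the geodesic ball $B_\rho(o)$ with $\rho<\frac\pi2$ we have $\Delta y\ge3\cos\rho$ and $|\nabla y|\le\sin\rho$. By the divergence theorem, $\vol B_\rho/\sin^3\rho$ is nondecreasing. Hence $\vol B_{1/2}\ge\frac{4\pi}3\sin^3\frac12>0.46$.

We bound the heat kernel $H_t$ of $M$ in the manner of Cheng, Li and Yau \cite{CLY}. With $\beta=\frac23(e^{3t}-1)$, the function $\phi=(2\pi\beta)^{-3/2}e^{9t/2}e^{-y/\beta}$ satisfies
$$
(\partial_t-\Delta)\phi=\beta^{-2}(2y-|\nabla y|^2)\phi\ge0 .
$$
As $t\to0$, it tends to the sum of the Dirac masses at the points of $x^{-1}(x(o))$. Therefore
$$
H_t(o,o)\le\Big(\frac3{4\pi(1-e^{-3t})}\Big)^{3/2}.
$$
By \eqref{eqn:4.1} and Kato's inequality, $\Delta|T|\ge-\Lambda|T|$ weakly, with $\Lambda=15.01$. Thus $|T|\le e^{\Lambda t/2}e^{t\Delta/2}|T|$. The Cauchy--Schwarz inequality with $t=0.09$ gives
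\begin{equation}\label{eqn:4.3}
|T|^2(o)\le e^{\Lambda t}H_t(o,o)\int_M|T|^2\dd M\le4\int_M|T|^2\dd M .
\end{equation}

By \eqref{eqn:3.1} and \eqref{eqn:3.2}, the coefficients of $\theta_1$ and $\theta_2$ in $-Z-\frac75F$ are
$$
s\big(s-\tfrac{25}8\big)\big(\tfrac65+\tfrac{259}{625}s\big)\le7.8\,\delta,\qquad
s\big(\tfrac7{20}s^2+\tfrac1{10}s-\tfrac{15}4\big)\le0,
$$
and the coefficient of $\theta_3$ is negative. Lemma \ref{lem:2.1}(ii) and Proposition \ref{prop:3.1} now give
$$
\int_M|T|^2\dd M=-\int_MZ\dd M\le7.8\,\delta\vol M<0.129 .
$$
Together with \eqref{eqn:4.3}, this proves $|T|^2<0.52$.
\end{proof}

The cubic of $M_1$ has components $a=a_0:=\sqrt5/4$ and $p=b=c=0$. Let $d$ be the distance from $h$ to the $SO(3)$-orbit of this cubic. In an adapted frame, with $s_0=\frac{25}8$,
\begin{equation}\label{eqn:4.4}
\begin{aligned}
d^2&=10(a-a_0)^2+6|b|^2+4|c|^2\\
&=(\sqrt s-\sqrt{s_0})^2+2\sqrt{ss_0}\,\big(1-\sqrt{1-\varepsilon}\big)\ge s_0\varepsilon .
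\end{aligned}
\end{equation}

\begin{proposition}\label{prop:4.1}
If $s\le s_*$ and $M$ is not totally geodesic, then $d<\frac12$ everywhere.
\end{proposition}

\begin{proof}
Put $\widetilde F=F+2.9\,\delta$. By \eqref{eqn:3.1},
\begin{equation}\label{eqn:4.5}
\widetilde F\ge s^2\big[0.296\,\theta_1(s_*-s)+0.218\,(1-\theta_1)\big]\ge0 .
\end{equation}
By Proposition \ref{prop:3.1} and Lemma \ref{lem:4.2},
\begin{equation}\label{eqn:4.6}
\int_M\widetilde F\dd M<0.048 .
\end{equation}

Since $\int_MF\dd M\le0$, there is a point with $s>0$ and $F\le0$. At that point $s\ge\sigma\ge s_0$, and \eqref{eqn:4.5} gives $1-\theta_1\le1.4\cdot10^{-4}$. Then $\varepsilon\le10^{-3}$ by \eqref{eqn:2.5}, and so $d<\frac1{10}$ there.

If the assertion fails, then by connectedness $d(o)=\frac12$ at some point $o$. By \eqref{eqn:2.2} and Lemma \ref{lem:4.2}, $d$ is Lipschitz with constant $\sqrt{\frac47\cdot0.52}<0.55$. On $B_{1/2}(o)$ we thus have $0.225\le d\le0.775$, and hence $s\ge0.98$. We claim that $\widetilde F\ge0.14$ on this ball.

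$\bullet$\ Suppose $0.98\le s\le3.075$. Then $0.218s^2\ge0.14$. The log-concave function $0.296s^2(s_*-s)$ is at least $0.14$ at both endpoints, hence on the whole interval. The claim follows from \eqref{eqn:4.5}.

$\bullet$\ Suppose $3.075\le s\le s_*$. Then \eqref{eqn:4.4} gives $0.016\le\varepsilon\le0.2$. The middle term of \eqref{eqn:2.5} is increasing on this interval, so $1-\theta_1\ge0.084$. By \eqref{eqn:4.5}, $\widetilde F\ge0.17$.

Consequently $\int_M\widetilde F\dd M\ge0.14\cdot0.46>0.06$, contrary to \eqref{eqn:4.6}.
\end{proof}

\section{Rigidity near the cubic of the Berger sphere}\label{sect:5}

\begin{lemma}\label{lem:5.1}
Let $M$ be closed, with $d<\frac12$ and $|T|^2<0.52$. Then the maximizing vector $\xi$ is unique and smooth, $|b|\le\frac25a$, and $c\equiv0$.
\end{lemma}

\begin{proof}
From \eqref{eqn:4.4} we get $\varepsilon\le0.08$ and
\begin{equation}\label{eqn:5.1}
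a>\tfrac25,\qquad |b|\le\tfrac25a,\qquad |c|\le\tfrac12a,\qquad 6|b|^2+4|c|^2<\tfrac14 .
\end{equation}
For a unit vector $x$ with $z=\langle x,\xi\rangle<1$, it follows that
$$
2a-h(x,x,x)\ge a(1-z)\big[5z^2+5z+2-\tfrac12(3|z|+1)(1+z)\big]>0 .
$$
So $\xi$ is unique.

The infinitesimal rotation $\xi\mapsto\re(\bar\lambda\zeta)$, $\zeta\mapsto-\lambda\xi$, where $\lambda\in\mathbb C$, changes $(a,p,b,c)$ by
\begin{equation}\label{eqn:5.2}
\big(6\re(\bar\lambda p),\ -\ell(\lambda),\ \bar\lambda c-5\lambda p,\ -\tfrac32\lambda b\big),\qquad
\ell(\lambda):=a\lambda-\tfrac12b\bar\lambda .
\end{equation}
By \eqref{eqn:5.1}, $|\ell(\lambda)|\ge\frac45a|\lambda|$ and $|b\,\ell^{-1}(z)|\le\frac12|z|$. The implicit function theorem shows that $\xi$ is a smooth function of $h$. So is $|c|$, where it is nonzero.

Suppose that $|c|$ has a positive maximum, and choose the frame at that point so that $c>0$. We shall show that $\Delta|c|>0$ there.

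\vskip1mm\noindent
{\it Step 1: the expansion of $|c|$.}
Let $k$ be a cubic with components $\dot a,\dot p,\dot b,\dot c$. An adapted frame of $h+tk$ is obtained by exponentiating the rotation with parameter $t\lambda+t^2\nu+O(t^3)$. Expanding the equation $p=0$ by means of \eqref{eqn:5.2} gives
$$
\ell(\lambda)=\dot p,\qquad \ell(\nu)=\tfrac12\bar\lambda\dot b-\lambda\dot a+\tfrac14\bar\lambda^2c .
$$
The first two $t$-derivatives of $c$ in this frame are
$$
c'=\dot c-\tfrac32b\lambda,\qquad c''=-3(\lambda\dot b+b\nu)-\tfrac32|\lambda|^2c .
$$
Use a subscript $l$ for these quantities when $k=T_l$, and put
\begin{gather*}
\|\lambda\|^2=\sum_l|\lambda_l|^2,\qquad \|c'\|^2=\sum_l|c_l'|^2,\qquad
\mathcal Q=\mathcal Q_1+b\,\ell^{-1}(\mathcal Q_2),\\
\mathcal Q_1=\sum_l\lambda_l\dot b_l,\qquad
\mathcal Q_2=\sum_l\big(\tfrac12\bar\lambda_l\dot b_l-\lambda_l\dot a_l\big).
\end{gather*}
At the maximum point every $c'_l$ is purely imaginary. The chain rule therefore gives
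\begin{equation}\label{eqn:5.3}
\Delta|c|\ge\re c'(\Delta h)+\frac{\|c'\|^2}c-3|\mathcal Q|-\tfrac{15}8\|\lambda\|^2c ,
\end{equation}
where $c'(\Delta h)$ is the value of $c'$ for $k=\Delta h$.

\vskip1mm\noindent
{\it Step 2: $|\mathcal Q|^2\le6\|\lambda\|^2\|c'\|^2$.}
This inequality is invariant under a common scaling of $h$ and $T$, so in this step we take $a=1$. For a triple $f_1,f_2,f_3$ write $f_0=f_3$ and $f_\pm=f_1\pm\mathrm if_2$. Then $\sum_lf_lg_l=f_0g_0+\frac12(f_+g_-+f_-g_+)$ and $(\bar f)_\pm=\overline{f_\mp}$.

Let $\tau_m$ be the value of $T$ on $m$ copies of $\zeta$ and $4-m$ copies of $\xi$; note that $\tau_0$ is real. Since $T$ is symmetric and trace-free, we have, in the order $(0,+,-)$,
\begin{align*}
2\dot a&=(\tau_0,\tau_1,\bar\tau_1),& 4\dot p&=(\tau_1,\tau_2,-\tau_0),\\
2\dot b&=(\tau_2,\tau_3,-\tau_1),& 4\dot c&=(\tau_3,\tau_4,-\tau_2).
\end{align*}
Define $w\in\mathbb R$ and $\eta\in\mathbb C$ by $\tau_0=-(8+4|b|^2)w$ and $\lambda_+=\eta-2bw$. The formulas of Step 1 become
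\begin{gather*}
\lambda_-=2w+\tfrac12b\bar\eta,\qquad \tau_1=4\lambda_0-2b\bar\lambda_0,\qquad \tau_2=-12bw+(4-|b|^2)\eta,\\
\tau_3=4c_0'+6b\lambda_0,\qquad 4c'_-=-(4-|b|^2)\eta-3b^2\bar\eta .
\end{gather*}
Substituting, and writing $\chi=\lambda_0+b\bar\lambda_0$, we find
\begin{align*}
\mathcal Q_1&=-bw\chi+\eta\big((1-\tfrac12|b|^2)\lambda_0+\tfrac12b\bar\lambda_0\big)+\tfrac34b^2\bar\eta\lambda_0+\lambda_-c'_0,\\
\mathcal Q_2&=w\,\ell(\chi)+\eta\big(\tfrac14\bar b\lambda_0-\tfrac18|b|^2\bar\lambda_0\big)+\tfrac14b\bar\eta\chi+\tfrac12\overline{\lambda_+}\,c'_0 .
\end{align*}
The first terms of these two expressions cancel in $\mathcal Q$. Since $|b|\le\frac25$ and $|c'_-|\ge(1-|b|^2)|\eta|$,
\begin{align*}
|\mathcal Q|&\le\tfrac75|\lambda_0||\eta|+\big(|\lambda_-|+\tfrac14|\lambda_+|\big)|c'_0|\\
&\le\tfrac53|\lambda_0||c'_-|+\big(|\lambda_-|+\tfrac14|\lambda_+|\big)|c'_0| .
\end{align*}
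Now use $\|c'\|^2\ge|c_0'|^2+\frac12|c'_-|^2$ and the Cauchy--Schwarz inequality.

\vskip1mm\noindent
{\it Step 3: the linear term.}
By \eqref{eqn:2.4}, up to $O(|p|^2)$,
\begin{align*}
q={}&(6a^2+2|b|^2)^2+8(a^2+|b|^2+|c|^2)^2+32a^2|b|^2+8|bc|^2\\
&+48\re\big(\bar p\,(2a\bar bc+b^2\bar c)\big).
\end{align*}
Hence $\Delta h=\operatorname{grad}\mathcal V$ has the components
$$
\dot c=\big(\tfrac{15}4-9|b|^2-6|c|^2\big)c,\qquad \dot p=-2a\bar bc-b^2\bar c .
$$
Using \eqref{eqn:5.1}, we obtain
$$
\re c'(\Delta h)\ge\big(\tfrac{15}4-\tfrac{27}2|b|^2-6|c|^2\big)c\ge3c .
$$

\vskip1mm
By Step 2, $\|c'\|^2/c-3|\mathcal Q|\ge-\frac{27}2\|\lambda\|^2c$. Moreover $60\sum_l|\dot p_l|^2\le|T|^2$, so
$$
\|\lambda\|^2\le\frac{|T|^2}{60(\frac45a)^2}<0.085 .
$$
Thus \eqref{eqn:5.3} yields $\Delta|c|\ge(3-\frac{123}8\cdot0.085)c>0$, which is impossible at a maximum.
\end{proof}

A cubic with $p=c=0$ is invariant under the half-turn about $\xi$. Lagrangian submanifolds whose cubic has a pointwise symmetry were classified by Vrancken \cite{Vrancken}; see also Lotay \cite{LotayR}. We give a direct proof of the case that we need.

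\begin{lemma}\label{lem:5.2}
Suppose that, with respect to a smooth unit field $\xi$, we have $p=c=0$ and $|b|<a$ everywhere. Then $T=0$.
\end{lemma}

\begin{proof}
By continuity it suffices to work locally on $\{b\ne0\}$ and in the interior of $\{b=0\}$. Choose the frame with $b\ge0$, and put $\kappa_1=a-b$ and $\kappa_2=a+b$. Up to symmetry, the only nonzero entries of $h$ are $h_{333}=\kappa_1+\kappa_2$ and $h_{\alpha\alpha3}=-\kappa_\alpha$ for $\alpha=1,2$.

Let $e^i$ be the coframe, $\varphi_\alpha=\langle De_3,e_\alpha\rangle$ and $\psi=\langle De_1,e_2\rangle$. For $\{\alpha,\beta\}=\{1,2\}$, the one-forms $T_{ijk}=T(\cdot,e_i,e_j,e_k)$ are
\begin{gather*}
T_{\alpha\alpha\alpha}=-3\kappa_\alpha\varphi_\alpha,\qquad T_{\alpha\alpha\beta}=-\kappa_\alpha\varphi_\beta,\qquad T_{\alpha\alpha3}=-\mathrm d\kappa_\alpha,\\
T_{\alpha33}=(3\kappa_\alpha+\kappa_\beta)\varphi_\alpha,\qquad T_{123}=(\kappa_2-\kappa_1)\psi .
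\end{gather*}
The symmetry of $T$ provides functions $u_1,u_2,w$ such that
\begin{equation}\label{eqn:5.4}
\begin{gathered}
\varphi_\alpha=\kappa_\alpha we^\alpha+u_\alpha e^3,\qquad
(\kappa_2-\kappa_1)\psi=-\kappa_1u_2e^1-\kappa_2u_1e^2,\\
\mathrm d\log\kappa_\alpha=3u_\alpha e^\alpha+u_\beta e^\beta-(3\kappa_\alpha+\kappa_\beta)we^3 .
\end{gathered}
\end{equation}
So it is enough to prove that $\kappa_1$ and $\kappa_2$ are locally constant.

If $\kappa_1\equiv\kappa_2$, then $u_1=u_2=0$, so $e_1$ and $e_2$ annihilate $\kappa_1$. The torsion of $D$ gives $\langle[e_1,e_2],e_3\rangle=-\frac12$. Hence $\kappa_1$ is locally constant.

Now let $\kappa_1<\kappa_2$; there is no summation in the rest of the proof. Define $x_1>x_2>x_3$, with $x_{ij}=x_i-x_j$, by
$$
x_{23}=\kappa_1(\kappa_1\kappa_2)^{-3/4},\qquad x_{13}=\kappa_2(\kappa_1\kappa_2)^{-3/4},\qquad x_1+x_2+x_3=0 .
$$
For $\{i,j,k\}=\{1,2,3\}$ put $H_i=|x_{ij}x_{ik}|^{1/2}$ and $X_i=H_ie_i$. By \eqref{eqn:5.4},
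$$
X_ix_{jk}=0,\qquad \langle D_{e_j}e_i,e_j\rangle=e_i\log H_j,\qquad \langle D_{e_i}e_j,e_k\rangle=0 .
$$
Only the torsion therefore contributes to the brackets:
$$
[X_1,X_2]=-\tfrac12x_{12}X_3,\quad [X_2,X_3]=-\tfrac12x_{23}X_1,\quad [X_3,X_1]=-\tfrac12x_{13}X_2 .
$$
Put $y_i=X_ix_{ij}=X_ix_{ik}$ and $\dot y_i=X_iy_i$. Applying the brackets to the functions $x_{ij}$ gives
\begin{equation}\label{eqn:5.5}
\begin{gathered}
X_1y_2=-X_2y_1=\tfrac12x_{12}y_3,\qquad X_2y_3=-X_3y_2=\tfrac12x_{23}y_1,\\
X_3y_1=-X_1y_3=\tfrac12x_{13}y_2 .
\end{gathered}
\end{equation}
Applying $[X_2,X_3]$ to $y_1$, and $[X_3,X_1]$ to $y_3$, then gives
\begin{equation}\label{eqn:5.6}
x_{23}\dot y_1+x_{13}\dot y_2+x_{12}\dot y_3=0,\qquad
2X_1\dot y_3=y_2y_3+x_{13}x_{23}y_1 .
\end{equation}

For $\{\alpha,\beta\}=\{1,2\}$, the Gauss equation for the $D$-curvature of the plane $e_\alpha\wedge e_3$ reads
\begin{multline*}
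\frac1{H_\alpha H_3}\Big[X_\alpha\Big(\frac{X_\alpha H_3}{H_\alpha}\Big)+X_3\Big(\frac{X_3H_\alpha}{H_3}\Big)
+\frac{(X_\beta H_\alpha)(X_\beta H_3)}{H_\beta^2}\Big]\\
-\kappa_\alpha(2\kappa_\alpha+\kappa_\beta)=-\tfrac{15}{16}.
\end{multline*}
At each point let $\Phi(z)=\sum_{n=0}^5\Phi_nz^n$ be the polynomial whose values and derivatives at $x_1,x_2,x_3$ are
$$
(y_1^2,\,-y_2^2,\,y_3^2+4)\qquad\text{and}\qquad(2\dot y_1,\,-2\dot y_2,\,2\dot y_3).
$$
The left side of the Gauss equation is one quarter of the sum of the residues of
$$
\frac{\Phi(z)}{(z-x_\alpha)^2(z-x_3)^2(z-x_\beta)} .
$$
Indeed, its three derivative terms correspond to the poles $x_\alpha,x_3,x_\beta$, and the constant $4$ in $\Phi(x_3)$ produces its last term. Thus $\Phi_4-x_\beta\Phi_5=-\frac{15}4$ for $\beta=1,2$, so $\Phi_5=0$ and $\Phi_4=-\frac{15}4$. The first equation in \eqref{eqn:5.6} says that the second divided difference of $\Phi'$ at $x_1,x_2,x_3$ vanishes. As $x_1+x_2+x_3=0$, this means $\Phi_3=0$.

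Let $X_1\Phi$ be obtained by differentiating the coefficients of $\Phi$. Then $\Psi=X_1\Phi-\frac13y_1\Phi'$ has degree at most three in $z$, and its coefficient of $z^3$ is $5y_1$. Since $X_1x_j=y_1(\delta_{1j}-\frac13)$, differentiating the three values $\Phi(x_j)$ and using \eqref{eqn:5.5} gives $\Psi(x_j)=y_2y_3(x_j-x_1)$. Therefore
$$
\Psi(z)=5y_1(z-x_1)(z-x_2)(z-x_3)+y_2y_3(z-x_1).
$$
Differentiating $\Phi'(x_3)=2\dot y_3$ now yields
$$
2X_1\dot y_3=\Psi'(x_3)=y_2y_3+5x_{13}x_{23}y_1 .
$$
Comparison with \eqref{eqn:5.6} shows that $y_1\equiv0$. Then $y_2=y_3=0$ by \eqref{eqn:5.5}. So the $x_{ij}$, and with them $\kappa_1$ and $\kappa_2$, are locally constant.
\end{proof}

\section{Proofs of the pinching theorems}\label{sect:6}

\noindent
{\bf Completion of the proof of Theorem \ref{thm:1.1}.}

Suppose that $M$ is not totally geodesic. Lemma \ref{lem:4.2} and Proposition \ref{prop:4.1} give $|T|^2<0.52$ and $d<\frac12$. Lemmas \ref{lem:5.1} and \ref{lem:5.2} then give $T=0$. By Lemma \ref{lem:2.1}(i), $M$ is $M_1$ or $M_3$. The latter is excluded, because it has $s=\frac{45}8$.\qed

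\vskip2mm\noindent
{\bf Completion of the proof of Theorem \ref{thm:1.2}.}

The integrand in the theorem is $-3F$, so the inequality follows from Proposition \ref{prop:3.1}. By \eqref{eqn:3.1}, $F\equiv0$ on $M_0,\dots,M_3$.

Conversely, suppose that $\int_MF\dd M=0$ and $h\not\equiv0$. By Proposition \ref{prop:3.1}, $s$ is a positive constant and $|T|^2=\frac94s\theta_2$. Lemma \ref{lem:2.1}(ii) gives $|T|^2+Z=0$, so \eqref{eqn:3.1} and \eqref{eqn:3.2} imply
$$
6F=6F-s(|T|^2+Z)=\tfrac{72}{125}s^2\theta_1\big(\tfrac{25}8-s\big).
$$
The right side does not change sign and has integral zero. Hence both sides vanish identically.

If $s=\frac{25}8$, then $F=0$ forces $\theta_2=0$. So $T=0$, and $M$ is $M_1$.

Otherwise $\theta_1\equiv0$. By Lemma \ref{lem:2.3} and \eqref{eqn:3.1}, there are two cases. In the first, $s=\frac{45}8$ and $\theta_3\equiv1$, so $T=0$ and $M$ is $M_3$. In the second, $s=4$ and $h$ has a null vector everywhere. Then $M$ is locally congruent to $M_2$ by Lemma \ref{lem:2.2}. Since minimal submanifolds are real analytic and $M$ is closed, $M$ is $M_2$.

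Finally, $s\le\sigma$ means $F\ge0$, and this forces equality.\qed

\vskip2mm
It remains to justify Remark \ref{rem:1.3}. We follow the reduction used in \cite[Section 4]{HSY}.

\begin{lemma}\label{lem:6.1}
If $h\ne0$, and either $s\le\frac{25}8$ or $\Ric\ge\frac18$, then $s\le\sigma$.
\end{lemma}

\begin{proof}
In both cases $\mu_1\le\frac{15}8$, by \eqref{eqn:2.2} and $\Ric=2g-S$. So it suffices to prove the homogeneous inequality
$$
\mathcal P:=\mu_1(3s^3+11sq+30r)-10s(s^3-5sq+9r)\ge0 .
$$
Normalize $\mu_1=1$, and put $u=\mu_2+\mu_3$ and $w=\mu_2\mu_3$. Then $u-1\le w\le u^2/4$, and $\frac23\le u\le2$ by \eqref{eqn:2.2}. We have
$$
\mathcal P=(1+u)(-6-4u+64u^2-50u^3)+(170u^2-42u-122)w .
$$
This is affine in $w$. At $w=u^2/4$ and $w=u-1$ it equals, respectively,
$$
\tfrac12(2-u)(3u-2)(5u^2+11u+3)
$$
and
$$
(2-u)\Big[(50u+36)\big(u-\tfrac65\big)^2+\tfrac{154}{25}-\tfrac85u\Big].
$$
Both are nonnegative for $\frac23\le u\le2$.
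\end{proof}

\end{document}
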